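\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,proof}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\seq{\longrightarrow}
\newcommand\und{\backslash}
\newcommand\act{\circledast}
\newcommand\F{\mathcal{F}}
\newcommand\M{\mathcal{M}}
\newcommand\ev{\mathrm{ev}}

\title{A coherence theorem for the semi-associative Lambek calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeilberger showed that each entailment of the Tamari order has a unique focused derivation in a restriction of Lambek's calculus of products.
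We extend this theorem to the language with a product, a unit, both of Lambek's divisions, and intersection.
Every map of the free biclosed skew monoidal category with binary products is denoted by exactly one focused derivation, and two maps are equal precisely when they link up the atoms, units and connectives in the same way.
Earlier coherence theorems allowed at most one division.
The second is handled by a new left rule with three premises, together with a discipline that postpones left rules for as long as possible.
In the absence of the unit we also determine which proofs of Lambek's associative calculus need only semi-associativity, by a path condition extending the Huang--Tamari criterion.
\end{abstract}

\section{Introduction}

\subsection{The Tamari order, and division}
\label{sec:puzzle}

Imagine a monotone multiplication whose brackets can be moved to the right but never back,
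\[
(A*B)*C\le A*(B*C),
\]
and which admits division on either side:
\[
A\le C/B \quad\iff\quad A*B\le C \quad\iff\quad B\le A\und C .
\]
\emph{Which of the following laws of fractions survive?}
\begin{align*}
(r/q)*(q/p)&\le r/p & (p\und q)*(q\und r)&\le p\und r\\
(p\und q)/r&\le p\und(q/r) & p\und(q/r)&\le(p\und q)/r
\end{align*}
All four hold in Lambek's associative calculus \cite{L58}, but here only the two on the left do.
The two divisions are no longer mirror images of one another.

Without division this ordering is the \emph{Tamari order}.
Zeilberger \cite{Z17,Z19} presented it as a sequent calculus and proved a \emph{coherence theorem}, which assigns a unique focused derivation to each valid entailment.
He also suggested adding units and Lambek's two divisions.
We carry this out, and include the intersection $A\wedge B$ of \cite{L61} as well.

In the larger language an entailment may be valid for several different reasons.
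For instance, if $X=p/p$, then $(X*X)*X\le X*X$ follows by composing either the first two factors or the last two.
Coherence must therefore be a statement about proofs, that is, about the maps of a free category.
The relevant category, which we call $\F$, is the free skew monoidal category \cite{Sz12} with both divisions and binary products.

\subsection{A Lambekian analysis of both divisions}
\label{sec:rules}

Contexts are lists of formulas, and $\phi[\Gamma]$ is the left-associated product of a non-empty list $\Gamma$.
Our calculus has the following rules:
\begin{gather*}
\infer[id]{p\seq p}{}\qquad
\infer[id]{I\seq I}{}\qquad
\infer[IL]{I,C,\Delta\seq D}{C,\Delta\seq D}\\[5pt]
\infer[{*}L]{A*B,\Delta\seq D}{A,B,\Delta\seq D}\qquad
\infer[{*}R]{\Gamma,\Delta\seq B*C}{\Gamma\seq B & I,\Delta\seq C}\\[5pt]
\infer[{\wedge}L_i]{C_1\wedge C_2,\Delta\seq D}{C_i,\Delta\seq D}\qquad
\infer[{\wedge}R]{\Gamma\seq B\wedge C}{\Gamma\seq B & \Gamma\seq C}\\[5pt]
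\infer[/L]{C/B,\Theta,\Delta\seq D}{I,\Theta\seq B & C,\Delta\seq D}\qquad
\infer[/R]{\Gamma\seq C/B}{\Gamma,B\seq C}\\[5pt]
\infer[\und L]{\Gamma,\Theta\{B\und C\},\Delta\seq D}
 {\Gamma\seq B & I,\Theta\{x\}\seq x & C,\Delta\seq D}\qquad
\infer[\und R]{\Gamma\seq B\und C}{B,\phi[\Gamma]\seq C}
\end{gather*}
Here $\Gamma$ is non-empty, while $\Delta$ and $\Theta$ may be empty.
In $\und L$, the list $\Theta\{-\}$ has a single hole, which does not lie inside the denominator of any division.
The atom $x$ does not occur in the conclusion, and its name is immaterial.

Up to notation, the first four lines are known \cite{UVZ,UVW,VW}.
They capture semi-associativity by letting left rules act only on the leftmost formula.
The difficulty with $B\und C$ is that it cannot be used in the leftmost position, since its argument has to stand before it.
The middle premise of $\und L$ resolves this by extracting $B\und C$ in a separate derivation:
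\[
\infer[\und R]{(p\und q)/r\seq p\und(q/r)}{
\infer[/R]{p,(p\und q)/r\seq q/r}{
\infer[\und L]{p,(p\und q)/r,r\seq q}{
 \infer{p\seq p}{} &
 \infer[IL]{I,x/r,r\seq x}{
  \infer[/L]{x/r,r\seq x}{\infer[IL]{I,r\seq r}{\infer{r\seq r}{}} & \infer{x\seq x}{}}} &
 \infer{q\seq q}{}}}}
\]
Each derivation denotes a map of $\F$.
Roughly, a derivation is \emph{focused} if, read from the root, it applies $*L$, $/R$, $\und R$ and $\wedge R$ immediately and the other left rules as late as possible.
Definition~\ref{def:focused} expresses this by two local conditions.

\begin{claim}
Every map of $\F$ is denoted by exactly one focused derivation.
\end{claim}

To prove uniqueness we attach to each map a \emph{linking}.
For formulas without $\wedge$, this is a perfect matching on the occurrences of atoms, units \emph{and connectives}.
In general it is a set of such matchings.

\begin{claim}\label{claim:link}
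Two parallel maps of $\F$ are equal if and only if they have the same linking.
\end{claim}

Without the unit, the links between atoms suffice, and Zeilberger's statement extends in its original form.

\begin{claim}
In the unit-free calculus of $*$, $/$ and $\und$, a valid entailment in which no atom occurs more than twice has exactly one focused derivation.
\end{claim}

\subsection{Skew monoidal categories and their coherence theorems}

Coherence for a non-invertible associator goes back to Laplaza \cite{Lap72}.
Lack and Street \cite{LS14} added the unit, and showed that maps of the free skew monoidal category are determined by underlying monotone functions.
On the proof-theoretic side, Uustalu, Veltri and Zeilberger extended the focused calculus of \cite{Z17} to the unit \cite{UVZ}, and treated one division without a product \cite{UVZc}.
Uustalu, Veltri and Wan \cite{UVW} obtained unique focused derivations for $I$, $*$ and $/$ together.
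Veltri and Wan \cite{VW} studied additive connectives, again without $\und$.

The second division has been the obstacle.
In \cite{UVW} its status is explicitly left unclear.
Wan \cite{Wan24,Wan25} observed that the calculi based on lists do not accommodate it well.
He gave a cut-free calculus for the biclosed case, with trees as antecedents and explicit structural rules, and studied its relational semantics.
That work, the closest to ours, concerns derivability.
We know of no earlier normal form or criterion of equality for maps in the presence of both divisions.

Claim~\ref{claim:link} is modelled on the theorem of Kelly and Mac~Lane \cite{KM71} for symmetric monoidal closed categories.
Their graphs link only atoms, and their theorem restricts the formulas because of the unit.
We need no such restriction.

\subsection{Outline}

Section~\ref{sec:calc} proves soundness, completeness, focusing and coherence for the full calculus.
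Section~\ref{sec:unitfree} treats the calculus without a unit.
Section~\ref{sec:lambek} applies this to identify the semi-associative proofs among Lambek's.

\section{A sequent calculus for the Tamari order with divisions}
\label{sec:calc}

\subsection{Definitions and terminology}

\textbf{Formulas} are built from an infinite supply of atoms by the grammar
\[
A,B,C ::= p \mid I \mid A*B \mid C/B \mid B\und C \mid A\wedge B .
\]
In both divisions, $B$ is the \textbf{denominator}.
An occurrence of a subformula is \textbf{accessible} if it lies within no denominator.
The letters $U,V,W$ denote formulas with one hole that is reached from the root through products only.
A \textbf{leaf} of $A$ is an occurrence $L$ such that $A=U[L]$ and $L$ is not a product.

Following \cite{Z17}, lists act on formulas by $A\act()=A$ and $A\act(\Delta,B)=(A\act\Delta)*B$, so that $\phi[A,\Delta]=A\act\Delta$.
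We write $\psi[A]$ for the unique list whose first entry is not a product and which satisfies $\phi[\psi[A]]=A$.
The ways of writing $A=A'\act\Delta$ correspond exactly to the ways of cutting $\psi[A]$ into a non-empty initial segment and a remainder $\Delta$.

The category $\F$ has formulas as objects, and is freely generated by the following structure.
First, $*$ is a bifunctor with natural maps
\[
\alpha:(A*B)*C\to A*(B*C),\qquad \lambda:I*A\to A,\qquad \rho:A\to A*I,
\]
satisfying
\begin{align}
\alpha\circ\alpha&=(1*\alpha)\circ\alpha\circ(\alpha*1),\label{ax:pent}\\
\alpha_{A,B,I}\circ\rho_{A*B}&=1_A*\rho_B,\label{ax:ar}\\
\lambda_{A*B}\circ\alpha_{I,A,B}&=\lambda_A*1_B,\label{ax:la}\\
(1_A*\lambda_B)\circ\alpha_{A,I,B}\circ(\rho_A*1_B)&=1_{A*B},\label{ax:tri}\\
\lambda_I\circ\rho_I&=1_I.\label{ax:lr}
\end{align}
Second, there are adjunctions $(-*B)\dashv(-/B)$ and $(B*-)\dashv(B\und-)$, whose counits are both written $\ev$.
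Third, $\wedge$ is a cartesian product, with projections $\pi_1,\pi_2$.

Thus the maps of $\F$ are generated from identities, $\alpha$, $\lambda$, $\rho$, $\ev$ and $\pi_i$ by composition, $*$, pairing, and the two \textbf{transpositions}, which send $A*B\to C$ to $A\to C/B$ and to $B\to A\und C$.
Functoriality gives a meaning to $U[f]$ and $f\act\Delta$.
Substituting a formula $K$ for an atom $x$ preserves all the structure, and we write this as $f\mapsto f\{K\}$.

We call $*R$ and $\und L$ the \textbf{splitting rules}, and their context $\Gamma$ the \textbf{left part}.
We call $IL$, $\wedge L_i$, $/L$ and $\und L$ the \textbf{evaluation rules}, and their last premise the \textbf{continuation}.
Note that $\und L$ belongs to both classes.

\subsection{Soundness}
\label{sec:sound}

Define natural maps $\sigma_{A,\Delta}:A\act\Delta\to A*(I\act\Delta)$ by
\[
\sigma_{A,()}=\rho_A,\qquad \sigma_{A,(\Delta,B)}=\alpha\circ(\sigma_{A,\Delta}*1_B).
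\]
A derivation of $\Gamma\seq D$ \textbf{denotes} a map $\phi[\Gamma]\to D$, as follows.
The axioms denote identities, and $*L$ leaves the map unchanged.
The rules $/R$ and $\und R$ are transposition, and $\wedge R$ is pairing.
The rule $*R$ sends $f:A\to B$ and $g:I\act\Delta\to C$ to $(f*g)\circ\sigma_{A,\Delta}$.
An evaluation rule with continuation $g:C\act\Delta\to D$ produces $g\circ(r\act\Delta)$, where $r$ is the corresponding \textbf{evaluation}:
\begin{align*}
\lambda&:I*C\to C,\\
\pi_i&:C_1\wedge C_2\to C &&(C=C_i),\\
\ev\circ(1*k)\circ\sigma&:(C/B)\act\Theta\to C &&(k:I\act\Theta\to B),\\
\ev\circ(k*t\{B\und C\})\circ\sigma&:A\act\Theta\{B\und C\}\to C
 &&(k:A\to B,\ \ t:I\act\Theta\{x\}\to x).
\end{align*}
Each evaluation is \emph{uniform in its codomain}: $C$ has a distinguished accessible occurrence in the domain, and may be replaced on both sides by any other formula without changing $k$ or $t$.

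\subsection{Completeness}

Call a map \textbf{shallow} if it can be built from the maps $1_p$ and $1_I$ by the operations of \S\ref{sec:sound}.
To show that all maps are shallow, we first eliminate cuts in a more permissive system.

The \textbf{cut-free} maps form the least class that contains $1_p$ and $1_I$ and is closed under $*$, transposition, pairing, and the operations $g\mapsto g\circ U[r]$, where $r$ is one of
\[
\alpha,\quad\lambda,\quad\rho,\quad\pi_i,\quad\ev\circ(1_{C/B}*k),\quad\ev\circ(k*1_{B\und C})
\qquad(k\text{ cut-free}).
\]
Apart from $\wedge$, this is essentially Wan's calculus of trees \cite{Wan24}.
The next proof is the usual cut-elimination, keeping track of maps as in \cite{L68}.

\begin{lemma}[Cut]\label{lem:cut}
Every map of $\F$ is cut-free.
\end{lemma}
\begin{proof}
Identities are cut-free by induction on formulas, and hence so are $\alpha,\lambda,\rho,\ev,\pi_i$.
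It remains to show that $g\circ U[f]$ is cut-free whenever $f:S\to A$ and $g:U[A]\to D$ are.
We use induction on $A$, and then on the total size of the constructions of $f$ and $g$.

If $f$ is $1_p$ or $1_I$, there is nothing to prove.
If $f=f'\circ V[r]$, then $g\circ U[f]=(g\circ U[f'])\circ U[V[r]]$.
If $f=f_1*f_2$, we make two cuts on smaller formulas.
Otherwise $f$ is a transpose or a pair, so $A$ is a leaf of $U[A]$ which is neither an atom nor $I$.
In particular $g$ is not $1_p$ or $1_I$.
If $g$ is a product of maps, a transpose or a pair, the cut moves into its constituents, by functoriality or naturality.

So let $g=g'\circ V[r]$.
If $A$ lies outside the domain of $r$, or if $r$ is $\alpha$, $\lambda$ or $\rho$, the cut moves into $g'$ for the same reason.
If $A$ lies in the domain of $k$, it moves into $k$.
There remain the principal cases:
\[
\pi_i\circ\langle f_1,f_2\rangle=f_i,\qquad
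\ev\circ(f*k)=f'\circ(1*k),\qquad
\ev\circ(k*f)=f'\circ(k*1),
\]
where in the last two $f$ is the transpose of $f'$.
Each right-hand side is cut-free, using a cut on the denominator of $A$ in the last two cases.
Its codomain is a proper subformula of $A$, so we may cut it into $g'$.
\end{proof}

We next need to move maps past $\sigma$.
Consider the following three families $\tau_X:X\act\Xi\to X*Y$, each natural in $X$:
\begin{equation}\label{eq:tau}
\begin{array}{lll}
\tau_X=\rho_X, & \Xi=(), & Y=I;\\
\tau_X=\alpha_{X,B,C}, & \Xi=(B,C), & Y=B*C;\\
\tau_X=1_X*h, & \Xi=(Y'), & h:Y'\to Y.
\end{array}
\end{equation}

\begin{proposition}\label{prop:sigma}
For each of these families,
\[
\sigma_{A,(\Delta_1,Y,\Delta_2)}\circ(\tau_{A\act\Delta_1}\act\Delta_2)
=\bigl(1_A*(\tau_{I\act\Delta_1}\act\Delta_2)\bigr)\circ\sigma_{A,(\Delta_1,\Xi,\Delta_2)}.
\]
\end{proposition}
\begin{proof}
Put $X=I\act\Delta_1$.
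When $\Delta_2$ is empty, naturality of $\tau$ rewrites the left side as
$\alpha_{A,X,Y}\circ\tau_{A*X}\circ(\sigma_{A,\Delta_1}\act\Xi)$.
This equals the right side by \eqref{ax:ar}, by \eqref{ax:pent}, and by naturality of $\alpha$, respectively.
Appending a formula to $\Delta_2$ preserves the equation, again by naturality of $\alpha$.
\end{proof}

A \textbf{step} is an instance of $\alpha$ or $\rho$, or an evaluation whose constituents $k$ and $t$ (if any) are shallow.

\begin{lemma}[Deep steps]\label{lem:deep}
If $g:U[R']\to D$ is shallow and $r:R\to R'$ is a step, then $g\circ U[r]$ is shallow.
\end{lemma}
\begin{proof}
We use induction on the size of the construction of $g$, for all $U$ and $r$ at once.
If $r$ is an evaluation and $U=[-]\act\Delta$, the claim holds by definition.
Otherwise, let $\psi[U[R']]=A_0,\dots,A_n$.
Then for some $i\ge1$ we have
\[
U[r]=\tau_{\phi[A_0,\dots,A_{i-1}]}\act(A_{i+1},\dots,A_n),
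\]
with $\tau$ as in \eqref{eq:tau} and $Y=A_i$.
Indeed, either the hole is on the left spine and $r$ is $\rho$ or $\alpha$, or the hole is in some $A_i=V[R']$ and $\tau=1*V[r]$.
In particular $n\ge1$, so $g$ is not an axiom.
Consider the last operation in $g$.
\begin{itemize}
\item (Cases $/R$, $\und R$, $\wedge R$.)
By naturality, $r$ moves into the premises, and the induction hypothesis applies.

\item (Case $IL$ with $i=1$.)
Here $g=g'\circ(\lambda\act\Delta)$.
If $\tau=\rho$, the composite is $g'$, by \eqref{ax:lr}.
If $\tau=\alpha$, it is again obtained from $g'$ by $IL$, by \eqref{ax:la}.
If $\tau=1*V[r]$, naturality of $\lambda$ shows that it is obtained by $IL$ from $g'\circ(V[r]\act\Delta)$, which is shallow by induction.

\item (All other cases.)
The entry $A_i$ belongs to one of the lists $\Gamma,\Theta,\Delta$ of the rule, and so is passed to one premise.
Replace $A_i$ by $\Xi$ in that list.
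Then $g\circ U[r]$ is given by the same expression as $g$, with that premise precomposed by some $W[r']$, where $r'$ is a step.
For $\Gamma$ this is naturality of $\sigma$.
For the list $\Delta$ of an evaluation rule it is naturality of $\tau$.
For $\Theta$, and for the list $\Delta$ of $*R$, it is Proposition~\ref{prop:sigma}.
The induction hypothesis now finishes the proof, except for the middle premise of $\und L$.

There we obtain $t\{K\}\circ W[r']$ with $K=B\und C$, and we have to restore the placeholder $x$.
Rename $x$ so that it occurs in none of the other data.
As $K$ is not a product, it is either disjoint from the codomain of $r'$ or contained in it.
In the second case it lies within a parameter of $\alpha$ or $\rho$, or within the codomain of an evaluation.
By uniformity, in every case $W[r']=(W_0[r_0])\{K\}$ for a step $r_0$, where $W_0[r_0]$ has codomain $I\act\Theta\{x\}$ and its domain contains $x$ once, accessibly.
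By induction $t\circ W_0[r_0]$ is shallow, and it serves as the new middle premise.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Every map of $\F$ is shallow.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cut}, it suffices to check that shallow maps are closed under the operations defining cut-free maps.
Axiom \eqref{ax:tri} says that $(1*\lambda_B)\circ\sigma_{A,(B)}=1$.
Hence $f*g=(f*(g\circ\lambda))\circ\sigma$ is obtained by $IL$ and $*R$.
Likewise, $\ev\circ(1*k)$ is the evaluation for $/L$ with constituent $k\circ\lambda$, and $\ev\circ(k*1)$ is the evaluation for $\und L$ with $t=\lambda_x$.
Now apply Lemma~\ref{lem:deep}.
\end{proof}

\subsection{Focusing completeness}

\begin{definition}\label{def:focused}
A derivation is \textbf{focused} if it satisfies the following conditions throughout.
\begin{enumerate}
\item[(F1)] A sequent whose leftmost formula is a product is derived by $*L$.
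Any other sequent whose succedent is a division or an intersection is derived by the corresponding right rule.
\item[(F2)] Suppose that the continuation $C,\Delta\seq D$ of an evaluation rule comes by zero or more uses of $*L$ from $\psi[C],\Delta\seq D$, and that the latter is derived by a splitting rule.
Then the left part of that splitting rule is a \emph{proper} initial segment of $\psi[C]$.
\end{enumerate}
A sequent to which (F1) does not apply is called \textbf{stable}.
\end{definition}

\begin{example}
The sequent $q/p,p,r\seq q*r$ has a derivation ending in $/L$ and another ending in $*R$.
The first violates (F2).
In contrast, $(q*r)/p,p\seq q*r$ has a focused derivation ending in $/L$, because the subsequent $*R$ cuts the result $q*r$ in two.
\end{example}

Measure a sequent by three numbers: its total number of atoms, units, connectives and commas; the size of its succedent; and the number of signs $*$ in its antecedent.
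In every rule, each premise is lexicographically smaller than the conclusion.

\begin{theorem}[Focusing completeness]\label{thm:focus}
Every map $f:\phi[\Gamma]\to D$ is denoted by a focused derivation of $\Gamma\seq D$.
\end{theorem}
\begin{proof}
We use induction on the measure.
The rules in (F1) act bijectively on maps, so we may assume that the sequent is stable.
By Theorem~\ref{thm:complete}, $f$ results from applying some rule with conclusion $\Gamma\seq D$ to some maps.
If this can be a splitting rule, choose one with the longest possible left part.
Otherwise choose any rule.
By induction, take focused derivations of the maps in the premises.

It remains to check (F2) at the root.
Suppose that $f=g\circ(r\act\Delta)$ for an evaluation $r:R\to C$, and that $g$ is obtained by a splitting rule with left part $\psi[C],\Delta_1$ and first premise $k$.
By naturality of $\sigma$, the same splitting rule produces $f$ when $k$ is replaced by $k\circ(r\act\Delta_1)$.
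Its left part is then $\psi[R],\Delta_1$.
So the rule we chose was a splitting rule, necessarily $\und L$.
But the left part of that rule is a proper initial segment of $\psi[R]$, which contradicts maximality.
\end{proof}

\subsection{Linkings}

To tell focused derivations apart we use a model $\M$.
An object of $\M$ is a finite family $(X_i)$ of finite sets.
A map $(X_i)\to(Y_j)$ is a set of triples $(i,j,m)$, where $m$ is a perfect matching of $X_i\sqcup Y_j$.
The composite of two maps consists of the composites of all pairs of triples $(i,j,m)$ and $(j,k,m')$.
Matchings are composed in the usual way, by following paths through $Y_j$ and discarding closed loops.

The product $X\wedge Y$ is the disjoint union of the two families, and pairing is union.
The unit is the family consisting of one singleton.
Each of $X*Y$, $X/Y$ and $X\und Y$ is the family $(X_i\sqcup\{\bullet\}\sqcup Y_j)_{i,j}$, in which the new point stands for the connective.
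The map $f*g$ juxtaposes a matching of $f$ with one of $g$ in all possible ways, and links the two new points.
Transposition just renames the new point, which gives both adjunctions.

The map $\alpha$ links corresponding points, the first $*$ to the first and the second to the second.
The map $\lambda$ links $I$ to the following $*$, the map $\rho$ links $*$ to the following $I$, and both are the identity elsewhere.
Naturality and \eqref{ax:pent}--\eqref{ax:la} are immediate.
Equations \eqref{ax:tri} and \eqref{ax:lr} each say that a path of three links composes to one link.

Interpret each atom as one singleton.
The image of a map $f:A\to D$ in $\M$ is its \textbf{linking} $\ell(f)$.
A \textbf{symbol} of a sequent is an occurrence of an atom, $I$, $*$, $/$, $\und$ or a comma, where the commas of $\Gamma$ stand for the added products of $\phi[\Gamma]$.
Each $m\in\ell(f)$ selects one side of every intersection that it has not already discarded, and matches up the remaining symbols, which we call \textbf{present}.
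The selection can be recovered from $m$.

Two facts follow by induction on the generation of maps.
An atom is only ever linked to another occurrence of the same atom.
Moreover, $\ell(f\{K\})$ is obtained from $\ell(f)$ by replacing each link between occurrences of $x$ by a matching of $\ell(1_K)$, in all possible ways.

We identify the symbols in the premises of a rule, other than the two occurrences of $x$, with symbols of its conclusion.
In $*L$, $/R$ and $\und R$, the new comma is the principal connective.
In $*R$, $/L$ and $\und L$, \emph{the new $I$ is the principal connective}.

\begin{proposition}\label{prop:rules}
An axiom links its two symbols, and $\wedge R$ takes the union of the linkings of its premises.
For every other rule, the matchings of the conclusion are exactly the unions of one matching from each premise, except that $IL$ adds a link from $I$ to the first comma, and $\und L$ omits the link between the two occurrences of $x$.
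\end{proposition}
\begin{proof}
By induction, $\sigma$ links the new $*$ to the new $I$ and is the identity elsewhere.
This gives the case of $*R$.
The map $\ev$ links the division sign to the $*$, and identifies the two copies of $B$ and the two copies of $C$.
This gives $/L$.
For $\und L$, every matching of $t$ must link the two occurrences of $x$, so $t\{B\und C\}$ carries $B\und C$ identically into $\ev$.
The other cases are immediate.
\end{proof}

In particular, the linking of a derivation is non-empty.
Together with the last rule, it determines the linkings of the premises.

\subsection{The coherence theorem}
\label{sec:coh}

Fix a derivation of $A_0,\dots,A_n\seq D$ and a matching $m$ in its linking.
We regard a subformula or a list as the set of its present symbols.
A set is \textbf{closed} if it is a union of links of $m$.
Closed sets are stable under intersection and difference, and by Proposition~\ref{prop:rules} each premise contributes a closed set.

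A present formula has an odd number of symbols, and so does an initial segment $A_0,\dots,A_j$ with its commas.
Neither can therefore be closed; we refer to this as \emph{parity}.

A \textbf{branch} is given by a decomposition $\phi[A_0,\dots,A_n]=U[X*Y]$, and consists of this $*$ together with $Y$.
Branches have even size, and any two are nested or disjoint.
For $i<j$, the \textbf{run} $(i,j]$ consists of $A_{i+1},\dots,A_j$ with the comma before each.
It is a union of branches.

\begin{lemma}[Connectedness]\label{lem:conn}
No non-empty union of branches is closed.
\end{lemma}
\begin{proof}
Let $Z$ be such a closed set, and use induction on the derivation.
An axiom has no branches.
In the case of $IL$, the leading $I$ is not in $Z$, so neither is the first comma.
In the case of $\und L$, suppose that $Z$ meets the principal formula $B\und C$.
Then $Z$ contains it, since it lies within a single leaf.
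So $Z$ meets the first premise in $B$ and a union of branches.
This set is closed and has odd size, which is impossible.

With these possibilities excluded, for every rule each branch contained in $Z$ is a branch of a premise.
(For $\wedge R$, use the premise that supplies $m$.)
Restricting $Z$ to a premise that it meets contradicts the induction hypothesis.
\end{proof}

A \textbf{goal} is either the left factor of $D$, when $D$ is a product, or the denominator of a present accessible occurrence $B\und C$ in the antecedent.
Distinct goals are disjoint.
A \textbf{seam} is a pair $(j,B)$, where $B$ is a goal outside $A_0,\dots,A_j$ and the union of $A_0,\dots,A_j$ with $B$ is closed.
The first premise of a splitting rule gives a seam.
The next lemma says that a focused derivation has to use the last one.

\begin{lemma}[Seams]\label{lem:seam}
Suppose that the derivation is focused, its conclusion is stable, and $(j,B')$ is a seam.
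Then the last rule is a splitting rule, and its first premise $A_0,\dots,A_i\seq B$ satisfies either $i>j$ or $(i,B)=(j,B')$.
\end{lemma}
\begin{proof}
We use induction on the derivation.
Let $Z$ be the closed set of the seam.
The last rule is not an axiom, since axioms have no goals.

First suppose that the last rule is splitting, that $i\le j$, and that $B$ lies outside $A_0,\dots,A_j$.
Then $Z$ meets the first premise in $A_0,\dots,A_i$ and $B\cap B'$, so $B=B'$ by parity.
If $i<j$, the remainder of $Z$ is the run $(i,j]$, contrary to Lemma~\ref{lem:conn}.
Hence $(i,B)=(j,B')$, as required.

It remains to exclude the cases where the last rule is $IL$, $\wedge L_i$ or $/L$, or is $\und L$ with its principal formula inside $A_0,\dots,A_j$.
Write its continuation as $C,A_{e+1},\dots,A_n\seq D$.
\begin{itemize}
\item (Case $j\ge e$.)
The restriction of $Z$ gives a seam of the stable sequent $\psi[C],A_{e+1},\dots,A_n\seq D$, whose initial segment includes $\psi[C]$.
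By induction, this sequent is derived by a splitting rule whose left part includes $\psi[C]$.
This contradicts (F2).

\item (Case $j<e$.)
The rule is not $\wedge L_i$, for which $e=0$.
For $IL$ we would have $j=0$, but $I$ is linked to a comma outside $Z$.
So the rule is $/L$ or $\und L$, and $Z$ contains its principal formula.
If $B'$ lies in the run $(j,e]$, then $Z$ meets the continuation in exactly $C$, contrary to parity.
Otherwise, removing $Z$ from the premise containing $\Theta$ leaves exactly the run $(j,e]$, contrary to Lemma~\ref{lem:conn}.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:unique}
Two focused derivations of the same sequent with the same linking are identical.
\end{lemma}
\begin{proof}
It suffices to show that they end in the same instance of the same rule.
Their premises then have the same linkings, and induction applies.
By (F1) we may assume that the sequent is stable.
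Fix a matching $m$ in the common linking.

If $m$ has a seam, then by Lemma~\ref{lem:seam} both derivations end in a splitting rule with the same pair $(i,B)$.
The occurrence $B$ determines the rule and its principal formula.
If $m$ has no seam, neither derivation ends in a splitting rule.
The rule is then determined by $A_0$, by whether $n=0$, and, when $A_0$ is an intersection, by the side that $m$ selects.

The only remaining freedom is the position of the right end of $\Theta$ in $/L$ or $\und L$.
Two different positions $e<e'$ would give two closed sets whose difference is the run $(e,e']$, contrary to Lemma~\ref{lem:conn}.
\end{proof}

\begin{theorem}[Coherence]\label{thm:coh}
Denotation is a bijection from the focused derivations of $\Gamma\seq D$ to the maps $\phi[\Gamma]\to D$ of $\F$.
Moreover, the functor $\ell:\F\to\M$ is faithful.
\end{theorem}
\begin{proof}
Denotation is surjective by Theorem~\ref{thm:focus}, and its composite with $\ell$ is injective by Lemma~\ref{lem:unique}.
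\end{proof}

\begin{corollary}
The hom-sets of $\F$ are finite and can be effectively listed without repetition.
Existence and equality of maps are decidable.
For expressions not involving $\wedge$, with their types displayed, equality is decidable in polynomial time.
\end{corollary}
\begin{proof}
Backward search is finitely branching and decreases the measure.
Linkings are computable, and without $\wedge$ a linking is a single matching, found by following paths.
\end{proof}

\begin{example}
By (F1), the two laws on the right in \S\ref{sec:puzzle} reduce to
\[
p,\ (p\und q)*(q\und r)\seq r
\qquad\text{and}\qquad
p,\ (p\und(q/r))*r\seq q .
\]
Only $\und L$ can apply.
Every possible middle premise has an atom occurring just once, which cannot be linked.
So neither law holds.
\end{example}

\subsection{Notes}

In the calculi of \cite{UVZ,UVW,VW}, our leading $I$ appears as an empty ``stoup''.
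To obtain uniqueness, \cite{UVW} moves left rules towards the root and controls them by tagging formulas.
Condition (F2) moves them in the opposite direction, which is what lets $*R$ and $\und L$ be treated together.

The product of $\M$ is the known skew structure $X\otimes V\otimes Y$ associated with an object $V$ that has a dual (cf.~\cite{LS12}).
Representing additive proofs by sets of matchings follows Hughes and van Glabbeek \cite{HvG}.
Links between atoms alone would not suffice: the two maps $\rho_{p*I}$ and $\rho_p*1$ from $p*I$ to $(p*I)*I$ differ only in their other links.

We do not treat disjunction or the additive units.
With both divisions, $*$ distributes over disjunction in both arguments, so case analysis cannot be confined to the leftmost formula as it is in \cite{VW}.

\section{Coherence without the unit}
\label{sec:unitfree}

Let $\F^-$ be defined like $\F$, but without $I$, $\lambda$, $\rho$ and \eqref{ax:ar}--\eqref{ax:lr}.
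Its calculus is obtained by deleting $I\seq I$ and $IL$, erasing the leading $I$ from the premises of $*R$, $/L$ and $\und L$, and requiring all antecedents to be non-empty.
Focused derivations and linkings are defined as before.

\begin{theorem}\label{thm:unitfree}
Every map of $\F^-$ is denoted by exactly one focused derivation.
Two parallel maps are equal if and only if their linkings agree after restriction to atoms.
\end{theorem}
\begin{proof}
We describe the changes to Section~\ref{sec:calc}.
The maps $\sigma_{A,\Delta}:A\act\Delta\to A*\phi[\Delta]$ are now defined for non-empty $\Delta$, by the same recursion starting from $\sigma_{A,(B)}=1$.
For non-empty $\Delta_1$, Proposition~\ref{prop:sigma} and its proof hold with $\phi[\Delta_1]$ in place of $I\act\Delta_1$.
For empty $\Delta_1$, the family $1*h$ passes through $\sigma$ by naturality, while $\alpha$ is absorbed:
\[
\sigma_{A,(B*C,\Delta_2)}\circ(\alpha_{A,B,C}\act\Delta_2)=\sigma_{A,(B,C,\Delta_2)}.
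\]
In this last case the premise in the proof of Lemma~\ref{lem:deep} is simply left unchanged.
In Theorem~\ref{thm:complete} we omit the maps $\lambda$.
The proofs of Lemma~\ref{lem:cut} and Theorem~\ref{thm:focus} are unaffected.

For uniqueness, let ``symbol'' mean ``occurrence of an atom''.
Proposition~\ref{prop:rules} remains true.
In Lemmas~\ref{lem:seam} and~\ref{lem:unique}, parity and connectedness were applied only to initial segments, to runs, and to the formula $C$ of a continuation.
So the following statement replaces both: \emph{no non-empty union $Z$ of leaves of the antecedent is closed.}
This is clear for an axiom.
If $Z$ contains the principal formula of an evaluation rule, then it meets the continuation in a union of leaves that includes $C$.
Otherwise each leaf in $Z$ is a leaf of a premise.
In either case the statement follows by induction.
\end{proof}

\begin{corollary}
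Let $A$ and $D$ be built from atoms by $*$, $/$ and $\und$, and suppose that $A\seq D$ is derivable in the unit-free calculus.
If no atom occurs more than twice in the sequent, or if no division occurs, then it has exactly one focused derivation.
\end{corollary}
\begin{proof}
A linking is now a single matching.
In the first case each atom has only one possible partner.
In the second, the rules link the atoms of $A$ to those of $D$ in order.
\end{proof}

When no division occurs, (F2) is vacuous and (F1) is the focusing condition of \cite{Z17}.
The second case of the corollary is thus Zeilberger's coherence theorem.

\section{The semi-associative proofs of Lambek's calculus}
\label{sec:lambek}

Theorem~\ref{thm:unitfree} identifies the maps of $\F^-$ with certain linkings.
In this section, where there is no unit, we determine which ones.

\subsection{Preliminaries}

A \textbf{Lambek derivation} \cite{L58,L61} uses the rules $id$, $*R$, $/R$ and $\wedge R$ of Section~\ref{sec:unitfree}, the rules $*L$ and $\wedge L_i$ at any position of the context, and
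\[
\infer[/L]{\Gamma,C/B,\Theta,\Delta\seq D}{\Theta\seq B & \Gamma,C,\Delta\seq D}\quad
\infer[\und L]{\Gamma,\Theta,B\und C,\Delta\seq D}{\Theta\seq B & \Gamma,C,\Delta\seq D}\quad
\infer[\und R]{\Gamma\seq B\und C}{B,\Gamma\seq C}
\]
where all antecedents are non-empty.
Since $\alpha$ is invertible in $\M$, such a derivation has a linking.
It is computed as in Proposition~\ref{prop:rules}, except that $*R$ links its connective to the comma between its two contexts, and $/L$ and $\und L$ link theirs to the comma between the principal formula and $\Theta$.

Let $L_0,\dots,L_n$ be the leaves of an antecedent.
Consecutive leaves are separated by one $*$ or comma, so a linking makes sense for every formula $A$ with these leaves.
Such a \textbf{bracketing} $A$ is equivalent to a plane tree with vertices $0,\dots,n$ in preorder: if $\psi[A]=L_0,A_1,\dots,A_k$, the subtrees of the root are the trees of $A_1,\dots,A_k$.
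We write $P(i)$ for the parent of $i$.
An instance of $\alpha$ makes a vertex into the last child of its left sibling, and does not affect linkings.

\begin{proposition}[Gathering]\label{prop:gather}
Suppose that $a\le b$, and that no $k>b$ has $a<P(k)\le b$.
Then there is a composite of associators $A\to U[S]$, where $S$ has leaves $L_a,\dots,L_b$.
Its only effect is to change $P(i)$ to $a$ whenever $P(i)<a<i\le b$.
\end{proposition}
\begin{proof}
Take the least $i$ with $P(i)<a<i\le b$.
The vertices between $a$ and $i$ are descendants of $a$, so the left sibling of $i$ is $a$ or an ancestor of $a$.
Repeated uses of $\alpha$ make $i$ a child of $a$.
After treating all such $i$ in turn, the vertices $a+1,\dots,b$ make up the first few subtrees of $a$.
\end{proof}

\subsection{The graph of a matching}

Let $m$ be a matching on $A\seq D$, and replace each intersection by its selected side.
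The \textbf{head} of a formula is one of its symbols, defined by
\[
h(p)=p,\qquad h(X*Y)=h(X),\qquad h(C/B)=h(C),\qquad h(B\und C)=\text{the sign }\und .
\]
We \textbf{tie} the following pairs of symbols: $*$ with $h(Y)$ in each $X*Y$; the sign $/$ with $h(B)$ in each $C/B$; $h(B)$ with $h(C)$ in each $B\und C$; and $h(A)$ with $h(D)$.
Every symbol lies in exactly one tie and one link, so ties and links form disjoint cycles.

These cycles are the vertices of a directed graph with one edge for each connective.
The edge ends at the vertex containing the connective.
It starts at the vertex of $h(X)$ for $X*Y$, and at the vertex of $h(C)$ for $C/B$ and $B\und C$.
Call $A$ negative and $D$ positive, and reverse the sign on entering a denominator.
The edges of positive products and negative divisions are \textbf{solid}, and the others are \textbf{dashed}.
Write $u\preceq v$ if there is a directed solid path, possibly empty, from $u$ to $v$.

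\begin{definition}
A matching satisfies the \textbf{Tamari condition} if $u\preceq v$ for every dashed edge $u\to v$.
\end{definition}

Let $v_i$ be the vertex of $h(L_i)$.
The bracketing of $A$ contributes the dashed edges $v_{P(i)}\to v_i$, and has no other effect on the graph.
If only products occur, the dashed edges form the tree of $A$ and the solid edges form the tree of $D$.
The condition then says that each vertex keeps all its descendants, which is the criterion of Huang and Tamari \cite{HT72}.

For a Lambek derivation, the solid graph is built as follows.
\begin{itemize}
\item (Case $*R$, with $L_a$ the first leaf of the second context.)
The graphs of the premises are joined by an edge $v_0\to v_a$.
\item (Case $/L$, with $L_a=C/B$ and $\Theta$ having leaves $L_{a+1},\dots,L_b$.)
They are joined by an edge $v_a\to v_{a+1}$.
\item (Case $\und L$, with $\Theta$ having leaves $L_a,\dots,L_{b-1}$ and $L_b=B\und C$.)
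The cycle through $h(B)$ in the first premise and the cycle through $h(C)$ in the second are each opened at one tie, and spliced into a single cycle $v_a$.
So the two graphs are glued at $v_a$.
There is also a new vertex $v_b$, whose only solid edge is $v_a\to v_b$.
\item (Other cases.) The solid graph is that of the relevant premise, or a single vertex for $id$.
\end{itemize}

\begin{lemma}\label{lem:tree}
For each matching of a Lambek derivation, the solid edges form a spanning tree when directions are ignored, and $v_i\preceq v_j$ implies $i\le j$.
\end{lemma}
\begin{proof}
We use induction on the derivation.
Each construction above produces a tree in which the premises are subtrees, so only paths that do not lie within one premise need checking.
For $*R$, these go from the first context to the second.
For $/L$, such a path enters $\Theta$ through $v_a$, so $i\le a<j$.
For $\und L$, it passes through $v_a$, so $i\le a\le j$.
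\end{proof}

\subsection{From Lambek derivations to semi-associative maps}

\begin{theorem}\label{thm:criterion}
Taking linkings is a bijection from the maps $A\to D$ of $\F^-$ to those linkings of Lambek derivations of $A\seq D$ in which every matching satisfies the Tamari condition.
\end{theorem}
\begin{proof}
Injectivity follows from Theorem~\ref{thm:unitfree}.
Say that a bracketing \emph{fits} an instance of $*R$, $/L$ or $\und L$ if it has the corresponding form
\[
A_1*A_2,\qquad U[(C/B)*S],\qquad U[S*(B\und C)].
\]
The premises are then bracketed as $A_1$ and $A_2$, or as $S$ and $U[C]$.
The dashed edges of the conclusion are those of the premises, together with one parallel to the new solid edge.
Since the solid graph is a tree, the condition holds for the conclusion if and only if it holds for both premises.
For the other rules, any bracketing of the conclusion induces one of each premise, and the whole graph of each matching is unchanged.

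Every map of $\F^-$ is cut-free, and forgetting brackets turns its construction into a Lambek derivation with the same linking.
By the previous paragraph, the Tamari condition is preserved by every operation except possibly precomposition with $U[\alpha]$.
That operation replaces dashed edges $u\to v\to w$ by $u\to v$ and $u\to w$, so it preserves the condition too.

Conversely, we show by induction on a Lambek derivation that its linking is realized by a map $A\to D$, for \emph{every} bracketing $A$ that satisfies the condition.
This is immediate for $id$, for the rules with one premise, and for $\wedge R$.
It also follows from the induction hypothesis when $A$ fits the last rule.
So it suffices to reach a fitting bracketing by associators while keeping the condition.
With the notation above, there are three cases.
\begin{itemize}
\item (Case $*R$.)
The solid path from $v_{P(a)}$ to $v_a$ passes through $v_0$, so $P(a)=0$ by Lemma~\ref{lem:tree}.
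Gather $L_a,\dots,L_n$.
\item (Case $/L$.)
No directed solid path leaves the graph of the first premise, so no $k>b$ has $a<P(k)\le b$.
Gather $L_{a+1},\dots,L_b$, and then $L_a,\dots,L_b$.
\item (Case $\und L$.)
No solid edge leaves $v_b$.
If $a<i<b\le k$, a solid path from $v_i$ to $v_k$ would pass through $v_a$, contrary to Lemma~\ref{lem:tree}.
Hence $P(b)\le a$, and no $k>b$ has $a<P(k)\le b$.
Gather $L_a,\dots,L_b$.
\end{itemize}
In each case the resulting bracketing fits, and does not depend on the matching.
Whenever a vertex $i$ receives a new parent $c$, the solid path to $v_i$ from the vertex of its old parent passes through $v_c$, by the description of the solid graph.
Thus $v_c\preceq v_i$, and the condition is preserved.
\end{proof}

\begin{example}
The usual Lambek derivation of $(p\und q)*(q\und r)\seq p\und r$ has a graph with three vertices: $v_0$, $v_1$, and a vertex $z$ containing all the atoms.
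The solid edges are $z\to v_0$ and $z\to v_1$.
The product gives a dashed edge $v_0\to v_1$ with no solid path beside it, and this edge marks the place where the proof needs the inverse of $\alpha$.
\end{example}

We leave open whether Theorem~\ref{thm:criterion} has an analogue in the presence of the unit.

\begin{thebibliography}{99}
\bibitem{HT72} S.~Huang and D.~Tamari.
Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law.
\emph{J. Combin. Theory Ser. A} 13 (1972).
\bibitem{HvG} D.~Hughes and R.~van Glabbeek.
Proof nets for unit-free multiplicative-additive linear logic.
\emph{ACM Trans. Comput. Logic} 6 (2005).
\bibitem{KM71} G.~M.~Kelly and S.~Mac~Lane.
Coherence in closed categories.
\emph{J. Pure Appl. Algebra} 1 (1971).
\bibitem{LS12} S.~Lack and R.~Street.
Skew monoidales, skew warpings and quantum categories.
\emph{Theory Appl. Categ.} 26 (2012).
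\bibitem{LS14} S.~Lack and R.~Street.
Triangulations, orientals, and skew monoidal categories.
\emph{Adv. Math.} 258 (2014).
\bibitem{L58} J.~Lambek.
The mathematics of sentence structure.
\emph{Amer. Math. Monthly} 65 (1958).
\bibitem{L61} J.~Lambek.
On the calculus of syntactic types.
In \emph{Structure of Language and its Mathematical Aspects}, AMS, 1961.
\bibitem{L68} J.~Lambek.
Deductive systems and categories I.
\emph{Math. Systems Theory} 2 (1968).
\bibitem{Lap72} M.~L.~Laplaza.
Coherence for associativity not an isomorphism.
\emph{J. Pure Appl. Algebra} 2 (1972).
\bibitem{Sz12} K.~Szlach\'anyi.
Skew-monoidal categories and bialgebroids.
\emph{Adv. Math.} 231 (2012).
\bibitem{UVW} T.~Uustalu, N.~Veltri and C.-S.~Wan.
Proof theory of skew non-commutative MILL.
arXiv:2204.06727.
\bibitem{UVZ} T.~Uustalu, N.~Veltri and N.~Zeilberger.
The sequent calculus of skew monoidal categories.
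arXiv:2003.05213.
\bibitem{UVZc} T.~Uustalu, N.~Veltri and N.~Zeilberger.
Deductive systems and coherence for skew prounital closed categories.
arXiv:2101.03809.
\bibitem{VW} N.~Veltri and C.-S.~Wan.
Semi-substructural logics with additives.
arXiv:2404.14922.
\bibitem{Wan24} C.-S.~Wan.
Semi-substructural logics \`a la Lambek.
arXiv:2501.00496.
\bibitem{Wan25} C.-S.~Wan.
Semi-substructural logics \`a la Lambek with symmetry.
\emph{Bull. Sect. Logic} 54(4) (2025), 519--576.
\bibitem{Z17} N.~Zeilberger.
A sequent calculus for the Tamari order.
arXiv:1701.02917.
\bibitem{Z19} N.~Zeilberger.
A sequent calculus for a semi-associative law.
\emph{Log. Methods Comput. Sci.} 15(1) (2019).
\end{thebibliography}

\end{document}
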